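\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage=true]{hyperref}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{conjecture}[mydef]{Conjecture}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}

\title[Double Conic Bundles]{A Short Proof of the Hilbert Property for Double Conic Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Streeter showed that a surface with two distinct conic bundle structures over a Hilbertian field of characteristic zero has the Hilbert property once some smooth fibre has a rational point. We give a short proof which needs no analysis of ramification, no Galois closures and no fibration theorem, and which is valid in every characteristic.
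\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Hilbert's irreducibility theorem says that the rational points of affine space over a number field cannot all be accounted for by a proper closed subset and finitely many covers of degree at least $2$. A variety which behaves in this way is said to have the \emph{Hilbert property} (see Section \ref{sectionB}). Much of the interest in this notion comes from the following conjecture. It goes back to Colliot-Th\'el\`ene and Sansuc \cite[p.~190]{CTS}, and it would show that every finite group is a Galois group over $\mathbb{Q}$ (see \cite[Ch.~3]{TGT}).

\begin{conjecture}
Over a number field, unirationality implies the Hilbert property.
\end{conjecture}

Streeter \cite[Thm.~1.2]{STR} settled the case of surfaces with two conic fibrations, over any Hilbertian field of characteristic zero. We know of two proofs of this theorem in the literature. Both rest on the following two steps.
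\begin{enumerate}[label=(\Alph*)]
\item The branch locus of one fibration, restricted to a general fibre of the other, avoids any prescribed finite set.
\item Two covers of $\PP^1$ with disjoint branch loci have geometrically irreducible fibre product. This is \cite[Lem.~2.8]{STR}, proved using Galois closures, linear disjointness and the simple connectedness of $\PP^1$.
\end{enumerate}
The original proof uses (A) and (B) to show that the fibres with a rational point form a non-thin family, and then applies the fibration theorem of Bary-Soroker, Fehm and Petersen \cite[Thm.~1.1]{BFP}. The second is implicit in work of Demeio and Streeter \cite[Prop.~3.3, Lem.~3.4]{DS}. They construct a threefold over the surface, prove that it is integral and rational, and use (A) and (B) to find a geometrically integral fibre. Openness of geometric integrality in flat proper families carries this to the generic fibre, and the Hilbert property then descends by \cite[Prop.~7.13]{CTS}.

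\subsection{Results}
We prove Streeter's theorem without (A) or (B), and with no restriction on the characteristic.

\begin{theorem} \label{thm1}
Let $k$ be a Hilbertian field, and let $\pi_1,\pi_2 : S \rightarrow \PP^1$ be conic fibrations of a smooth projective surface $S$ over $k$. Assume that:
\begin{enumerate}[label=(\alph*)]
\item the intersection number of a fibre of $\pi_1$ with a fibre of $\pi_2$ is non-zero;
\item some smooth fibre of $\pi_1$ or $\pi_2$ contains a point of $S(k)$.
\end{enumerate}
Then $S(k)$ is not thin, that is, $S$ has the Hilbert property.
\end{theorem}

The idea is to discard finitely many fibres of $\pi_1$, so that both fibrations become smooth. The pullback of any connected \'etale cover to the threefold is then smooth, because it is built by base change from smooth morphisms. It is also connected, because curves of positive bidegree in $\PP^1 \times \PP^1$ meet. Hence it is integral. This one observation (Proposition \ref{mainprop}) replaces (A), (B), the passage to the generic fibre and the separate proof that the threefold is integral. The only arithmetic input is the classical Theorem \ref{hit}.

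\begin{remark}
Several ingredients are borrowed. Our threefold is an open subset of the variety $C_3$ of \cite[Def.~3.1]{DS}, which encodes the propagation of points along conics used in \cite{STR}. Its rationality is proved as in \cite[Prop.~3.3]{DS}, by the classical argument of Enriques. Pulling covers back to a variety known to have the Hilbert property is the idea of \cite[Prop.~7.13]{CTS}. Deducing irreducibility from smoothness and connectedness is familiar from Bertini's theorem, and in the related setting of cubic surfaces Swinnerton-Dyer \cite{SD} proves irreducibility by determining the class and singularities of a curve in $\PP^1 \times \PP^1$ (see the account in \cite[\S3.1]{DSW}). Our contribution is the shortcut provided by Proposition \ref{mainprop}.
\end{remark}

\subsection{Conventions}
The field $k$ may have any characteristic. A \emph{variety} is an integral quasi-projective $k$-scheme, and it is \emph{rational} if its function field is purely transcendental over $k$. Fibres and fibre products are scheme-theoretic, even when we describe them by their points.

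\begin{mydef}
A morphism from a smooth projective surface to $\PP^1$ is a \emph{conic fibration} if each of its fibres is isomorphic to a plane conic.
\end{mydef}

\section{Background} \label{sectionB}

We use the terminology of \cite[\S3.1]{TGT}. As in \cite[\S2]{BFP}, we require covers to be separable, which is automatic in characteristic zero.

\begin{mydef} \label{thindef}
Let $X$ be a variety. A subset of $X(k)$ is \emph{thin} if it lies in
\[
A(k) \cup \phi_1(Y_1(k)) \cup \dots \cup \phi_r(Y_r(k))
\]
for some closed $A \subsetneq X$ and some dominant, generically finite, separable morphisms of varieties $\phi_i : Y_i \rightarrow X$ of degree at least $2$. If $X(k)$ itself is not thin, then $X$ has the \emph{Hilbert property}. The field $k$ is \emph{Hilbertian} if $\PP^1_k$ has the Hilbert property.
\end{mydef}

\begin{remark}
One obtains the same class of fields by asking that some variety of positive dimension have the Hilbert property \cite[Prop.~13.5.3]{FA}.
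\end{remark}

Over any field, Hilbert irreducibility with one parameter implies Hilbert irreducibility with several parameters \cite[Prop.~13.2.2]{FA}. In geometric language (see \cite[\S1.3]{FJ}), this classical fact reads as follows.

\begin{theorem} \label{hit}
Every rational variety over a Hilbertian field has the Hilbert property.
\end{theorem}

We also need two standard geometric facts, whose proofs we include.

\begin{lemma} \label{finitelemma}
A conic fibration $\pi : S \rightarrow \PP^1$ is smooth outside a finite set of closed points of $S$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed, and it suffices to show that each zero $P$ of $d\pi$ is isolated. The fibre $F$ through $P$ is a conic singular at $P$. As $F^2 = 0$ and $p_a(F) = 0$, adjunction gives $K_S \cdot F = -2$. If $F$ were a double line $2L$, then $2p_a(L) - 2 = L^2 + K_S \cdot L = -1$, which is absurd. So $F$ consists of two lines crossing transversally at $P$. In suitable local coordinates we therefore have $\pi = xy$, and $d\pi = y\,dx + x\,dy$ has an isolated zero at $P$.
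\end{proof}

\begin{lemma} \label{connlemma}
Let $f,g : \PP^1 \rightarrow \PP^1$ be non-constant morphisms over an algebraically closed field. Then $\Gamma = \{(x,y) \in \PP^1 \times \PP^1 : f(x) = g(y)\}$ is non-empty and connected.
\end{lemma}

\begin{proof}
The set $\Gamma$ is cut out by one bihomogeneous equation, and both of its projections to $\PP^1$ are surjective with finite fibres. Hence each irreducible component is a curve of bidegree $(a,b)$ with $a,b > 0$. Any two such curves meet, since their intersection number is $ab' + a'b > 0$.
\end{proof}

\section{Double conic bundles}

Let $S$, $\pi_1$ and $\pi_2$ be as in Theorem \ref{thm1}. Recall that a smooth conic with a rational point is isomorphic to $\PP^1$, over any field. By (b), after exchanging the fibrations if necessary, $\pi_1$ has a fibre $C \cong \PP^1_k$. By (a), the line bundle $\pi_2^*\mathcal{O}(1)$ has non-zero degree on every geometric fibre of $\pi_1$, so $\pi_2$ is non-constant on every such fibre.

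Let $Z \subset S$ be the set of points at which $\pi_1$ or $\pi_2$ fails to be smooth. It is finite by Lemma \ref{finitelemma}. Put
\[
B = \PP^1 \setminus \pi_1(Z), \qquad U = \pi_1^{-1}(B).
\]
Then both fibrations are smooth on $U$, and $\pi_1 : U \rightarrow B$ is a proper morphism whose fibres are smooth conics. We regard $U$ as a $B$-scheme in this way. Finally, put
\[
T = \{(c,p) \in C \times U : \pi_2(c) = \pi_2(p)\},
\]
and regard $T$ as a $B$-scheme via $(c,p) \mapsto \pi_1(p)$.

\begin{proposition} \label{mainprop}
If $Y$ is a variety and $Y \rightarrow B$ is a smooth morphism, then $T \times_B Y$ is a variety.
\end{proposition}

\begin{proof}
The scheme $T \times_B Y$ is quasi-projective, so it suffices to show that it is smooth over $k$, non-empty and connected.

The two projections
\[
T \times_B Y \longrightarrow T \longrightarrow C
\]
are base changes of the smooth morphisms $Y \rightarrow B$ and $\pi_2|_U$ respectively. As $C$ is smooth over $k$, so is $T \times_B Y$.

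The morphism $T \rightarrow B$ is proper, since $T$ is closed in $C \times U$. A geometric fibre of it, over an algebraically closed field $\Omega$, has the form
\[
\{(c,p) \in C_\Omega \times D : \pi_2(c) = \pi_2(p)\},
\]
where $D \cong \PP^1_\Omega$ is a geometric fibre of $U \rightarrow B$. This is non-empty and connected by Lemma \ref{connlemma}. Thus $T \times_B Y \rightarrow Y$ is a closed surjection with connected fibres. As $Y$ is non-empty and connected, so is $T \times_B Y$.
\end{proof}

Taking $Y = B$ and $Y = U$ shows that $T$ and $T \times_B U$ are varieties.

\begin{lemma} \label{ratlemma}
The variety $T \times_B U$ is rational.
\end{lemma}

\begin{proof}
The morphism $T \rightarrow C$ is smooth, hence dominant. Its generic fibre is therefore a non-empty open subset of the conic $\Spec k(C) \times_{\PP^1} S$, where both maps to $\PP^1$ are given by $\pi_2$. As $\pi_2|_C$ is non-constant, this conic is a base change of the generic fibre of $\pi_2$, and so it is smooth by Lemma \ref{finitelemma}. The inclusion $C \subset S$ gives it a $k(C)$-point. Hence $T$ is birational to $C \times \PP^1$.

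Similarly, the fibres of $T \times_B U \rightarrow T$ are smooth conics, and $(c,p) \mapsto ((c,p),p)$ is a section. Hence $T \times_B U$ is birational to $T \times \PP^1$, and so to $(\PP^1)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $S(k)$ is thin, and take $A \subsetneq S$ and $\phi_i : Y_i \rightarrow S$ as in Definition \ref{thindef}. Since the $\phi_i$ are generically finite and separable, they are all finite \'etale over some non-empty open $V \subset U \setminus A$. Replacing $Y_i$ by $\phi_i^{-1}(V)$, we have
\[
V(k) = \bigcup_{i=1}^r \phi_i(Y_i(k)).
\]
The varieties $V$ and $Y_i$ are smooth over $B$. By Proposition \ref{mainprop}, the base changes
\[
\mathrm{id} \times \phi_i : T \times_B Y_i \longrightarrow T \times_B V
\]
are therefore morphisms of varieties, and they are finite \'etale of degree $\deg \phi_i \geq 2$. Every $k$-point $(t,v)$ of $T \times_B V$ lifts along one of them: write $v = \phi_i(y)$ with $y \in Y_i(k)$, and take $(t,y)$. So $(T \times_B V)(k)$ is thin. But $T \times_B V$ is a non-empty open subset of $T \times_B U$, and so it is rational by Lemma \ref{ratlemma}. This contradicts Theorem \ref{hit}.
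\end{proof}

\begin{remark}
Unlike (B), Lemma \ref{connlemma} places no condition on branch points, and it says nothing about irreducibility (consider $x^2 = y^2$). We never need to know that any fibre of $T \rightarrow B$ is smooth or irreducible, which is why step (A) disappears as well.
\end{remark}

\end{document}
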